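\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\D}{{\cal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ffin}{{\cal F}_{\rm fin}}
\newcommand{\Fext}{{\cal F}_{\rm ext}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\wick}[1]{{:}\omega^{\otimes #1}{:}_\lambda}

\begin{document}

\begin{center}
{\Large\bf The spectral measure of Meixner's Jacobi field:\\[2mm] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A theorem of Lytvynov states that Meixner's Jacobi field in the extended Fock space has a gamma, Pascal, or Meixner noise as its spectral measure, and that it is diagonalized by infinite-dimensional polynomials of Meixner's type. We deduce the whole theorem from one differentiation formula. A scalar Riccati equation yields vectors $v(\xi)$, indexed by test functions, on which each field operator acts as a directional derivative. Since the field operators are Hermitian, the scalar product of $v(\eta)$ and $v(\xi)$ depends only on $\xi-\eta$. Minlos' theorem then gives the measure, and $v(\xi)\mapsto e^{i\la\cdot,\xi\ra}$ is the required unitary operator. Essential selfadjointness and commutativity of the field are obtained as consequences. We use neither the projection spectral theorem, nor L\'evy measures, nor the one-dimensional theory of orthogonal polynomials.
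\end{abstract}

\section{Introduction}

The monic orthogonal polynomials on $\R$ with an exponential generating function of the form $f(z)e^{x\Psi(z)}$ were classified by Meixner \cite{Meixner}. Apart from the Hermite and Charlier polynomials, they are given, up to an affine change of the variable, by
$$xP_n(x)=P_{n+1}(x)+\lambda nP_n(x)+n(n-1+s)P_{n-1}(x),\qquad s>0,\ \lambda\ge0.$$
Define $\alpha$ and $\beta$ by
\begin{equation}\label{ab}
\alpha+\beta=-\lambda,\qquad \alpha\beta=1.
\end{equation}
The orthogonality measure is a centered gamma distribution if $\lambda=2$, a centered Pascal distribution if $\lambda>2$, and a centered Meixner distribution if $\lambda<2$. In all three cases, $V=\Psi^{-1}$ solves the Riccati equation $V'=1+\lambda V+V^2$.

In infinite dimensions, the Jacobi matrix of this recurrence becomes a family of operators $a_\lambda(\xi)$ in the extended Fock space, indexed by test functions $\xi$. The gamma case was treated by Kondratiev, da Silva, Streit, and Us \cite{KSSU} and by Kondratiev and Lytvynov \cite{KL}; for the Pascal case see also Berezansky \cite{B2}. The general result is due to Lytvynov \cite[Theorem~2.1]{L1}. His proof takes selfadjointness and commutativity from an extension of a theorem in \cite{B1} and applies the projection spectral theorem \cite{BK}. It then identifies the measure by passing to indicator functions, using Meixner's one-dimensional results, and approximating by step functions.

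One can also start from the measure. In \cite{L2,BLM}, the Jacobi field of a general L\'evy noise is derived from the It\^o and Nualart--Schoutens decompositions, and is then specialized to the L\'evy measures of Meixner's type; see also \cite{BLR}. In \cite{KSSU}, the extended Fock space is obtained from the gamma measure and the generating function of its polynomials. A third approach goes through the current algebra of $sl_2$, see Accardi, Franz, and Skeide \cite{AFS}. Closest to our argument is the work of Floreani, Jansen, and Wagner \cite{FJW}, who prove a Baker--Campbell--Hausdorff formula for the $su(1,1)$ current algebra and compute the action of the corresponding unitaries on exponential vectors.

In this paper, we begin with the orbit of the vacuum. We write down vectors $v(\xi)$ and check that
$$\frac d{dt}\,v(\eta+t\xi)=i\,a_\lambda^\sim(\xi)\,v(\eta+t\xi),$$
where $a_\lambda^\sim(\xi)$ is the closure of $a_\lambda(\xi)$. This identity gives the measure, its Fourier transform, the unitary operator, and selfadjointness. About the scalar product of the extended Fock space we need only a crude bound and the fact that $a_\lambda(\xi)$ is Hermitian. No commutator is computed, and neither is the scalar product of two exponential vectors. All values of $\lambda$ are treated at once.

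The ingredients have a history. The vectors $v(\xi)$ are coherent states in the sense of Perelomov \cite{P}, and the exponential vectors are those of \cite{Boukas,FJW}. Computing vacuum distributions by a Riccati equation is a method of Feinsilver and Schott \cite[Ch.~5]{FS}, see also \cite{AB}. Passing from a stationary family of vectors to an $L^2$-space is Kolmogorov's classical construction. Our contribution is the observation that the identity above, used before anything is known about selfadjointness, commutativity, or the measure, proves the entire theorem.

The paper is arranged as follows. Section~\ref{sec2} contains the definitions, the theorem, its proof, and the identification of the three noises. In Section~\ref{sec3}, we read off the generating function of the polynomials.

\section{The Jacobi field and its spectral measure}\label{sec2}

We work in the setting of \cite{L1}. Thus, $X$ is a complete, connected, oriented, non-compact smooth Riemannian manifold, and $\sigma$ is a non-atomic Radon measure on $X$ which is positive on nonempty open sets. We write $\la\varphi\ra:=\int_X\varphi\,d\sigma$. The real space $\D:=C_0^\infty(X)$ is nuclear, being the projective limit of the Sobolev spaces of all orders with all smooth weights $\ge1$. By the local Sobolev inequality, the norm of $L^1(X;\sigma)$ is continuous on $\D$. The dual space $\D'$ carries the cylinder $\sigma$-algebra, and functions are regarded as distributions by means of $\sigma$. The symmetric tensor power $\D_\C^{\hot n}$ consists of the symmetric, complex-valued functions in $C_0^\infty(X^n)$, and $\D_\C^{\hot0}:=\C$.

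Besides the elementary theory of selfadjoint operators, we use three standard facts.
\begin{itemize}
\item[(A)] (Minlos' theorem, \cite[Sect.~7.13]{Bog}.) A continuous positive definite function on $\D$ which equals $1$ at zero is the Fourier transform of a probability measure on $\D'$.
\item[(B)] A finite complex measure on $\D'$ with zero Fourier transform is zero. (Apply the uniqueness theorem in $\R^k$ to its finite-dimensional projections.)
\item[(C)] Each $f\in\D_\C^{\hot n}$ is the limit of a sequence of linear combinations of the functions $\xi^{\otimes n}$, $\xi\in\D$, with supports in a fixed compact set and with all derivatives converging uniformly. (This is \cite[Theorem~39.2]{T}, combined with a partition of unity and polarization.)
\end{itemize}

Let $\pi\in S_n$ be a permutation with $|\pi|$ cycles, called loops in \cite{L1}. For a function $f$ on $X^n$, let $f_\pi$ be the function on $X^{|\pi|}$ obtained by identifying the variables within each cycle. Define a symmetric measure $\sigma_n$ on $X^n$ by
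$$\int_{X^n}f\,d\sigma_n:=\sum_{\pi\in S_n}\int_{X^{|\pi|}}f_\pi\,d\sigma^{\otimes|\pi|},$$
and let $\sigma_0$ be the unit mass. Let $\Ffin$ be the space of finite sequences $f=(f^{(n)})_{n\ge0}$ with $f^{(n)}\in\D_\C^{\hot n}$. The extended Fock space $\Fext$ is its completion with respect to the scalar product
$$(f,g):=\sum_{n=0}^\infty n!\int_{X^n}\overline{f^{(n)}}g^{(n)}\,d\sigma_n .$$
We denote the norm by $\|\cdot\|$ and the vacuum $(1,0,0,\dots)$ by $\Omega$.

For $\xi\in\D$, define operators on $\Ffin$ by setting, for $f\in\D_\C^{\hot n}$,
\begin{align*}
a^+(\xi)f&:=\xi\hot f,\\
(a^0(\xi)f)(x_1,\dots,x_n)&:=\big(\xi(x_1)+\dots+\xi(x_n)\big)f(x_1,\dots,x_n),\\
(a^-(\xi)f)(x_1,\dots,x_{n-1})&:=n\int_X\xi(y)f(x_1,\dots,x_{n-1},y)\,(\sigma+\delta_{x_1}+\dots+\delta_{x_{n-1}})(dy),
\end{align*}
with $a^0(\xi)\Omega=a^-(\xi)\Omega=0$. In the last line, $\sigma$ gives the operator $a_1^-(\xi)$ of \cite{L1}, and the Dirac masses give $a_2^-(\xi)$. Fix $\lambda\ge0$. Put $c_\lambda:=\lambda/2$ if $\lambda\le2$, and $c_\lambda:=2/(\lambda+\sqrt{\lambda^2-4})$ if $\lambda>2$. Meixner's Jacobi field is the family
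$$a_\lambda(\xi):=a^+(\xi)+\lambda a^0(\xi)+a^-(\xi)+c_\lambda\la\xi\ra\operatorname{id},\qquad\xi\in\D.$$
Directly from the definitions, we have for $\varphi\in\D_\C$
\begin{equation}\label{power}
\begin{split}
a_\lambda(\xi)\varphi^{\otimes n}={}&\xi\hot\varphi^{\otimes n}+\lambda n\,(\xi\varphi)\hot\varphi^{\otimes(n-1)}+n(n-1)\,(\xi\varphi^2)\hot\varphi^{\otimes(n-2)}\\
&+n\la\xi\varphi\ra\varphi^{\otimes(n-1)}+c_\lambda\la\xi\ra\varphi^{\otimes n},
\end{split}
\end{equation}
where terms with a negative tensor power are omitted.

\begin{lemma}\label{herm}
Each $a_\lambda(\xi)$ is Hermitian. If $\Lambda\subset X$ is compact, $m\ge\max(1,\sigma(\Lambda))$ is an integer, and $f\in\D_\C^{\hot n}$ is supported in $\Lambda^n$, then
\begin{equation}\label{bound}
\|f\|\le n!\,(n+1)^m\|f\|_\infty.
\end{equation}
\end{lemma}

\noindent{\it Proof}. A permutation in $S_{n+1}$ arises from a unique one in $S_n$, either by adding $n+1$ as a fixed point or by inserting it after one of $1,\dots,n$ in a cycle. This gives the P\'olya urn rule (cf.\ \cite{BM})
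$$\sigma_{n+1}(dx_1,\dots,dx_n,dy)=\sigma_n(dx_1,\dots,dx_n)\,(\sigma+\delta_{x_1}+\dots+\delta_{x_n})(dy).$$
Hence, for $g\in\D_\C^{\hot n}$ and $f\in\D_\C^{\hot(n+1)}$,
$$(g,a^-(\xi)f)=(n+1)!\int_{X^{n+1}}(\bar g\otimes\xi)f\,d\sigma_{n+1}=(a^+(\xi)g,f),$$
because $f$ and $\sigma_{n+1}$ are symmetric. The operator $a^0(\xi)$ multiplies by a real function, so $a_\lambda(\xi)$ is Hermitian. The same rule gives $\sigma_n(\Lambda^n)\le m(m+1)\dotsm(m+n-1)\le n!\,(n+1)^m$, whence \eqref{bound}.\quad$\blacksquare$\medskip

In particular, $a_\lambda(\xi)$ has a Hermitian closure $a_\lambda^\sim(\xi)$.

For $\omega\in\D'$, define symmetric distributions $\wick n$ on $X^n$ by $\wick0:=1$ and
\begin{equation}\label{rec}
\begin{split}
\wick{(n+1)}:=\Big(&\wick n(x_1,\dots,x_n)\big[\omega(x_{n+1})-c_\lambda-\lambda n\,\delta(x_{n+1}-x_n)\big]\\
&-n\,\wick{(n-1)}(x_1,\dots,x_{n-1})\big[1+(n-1)\delta(x_n-x_{n-1})\big]\delta(x_{n+1}-x_n)\Big)^\sim.
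\end{split}
\end{equation}
Here $(\cdot)^\sim$ is symmetrization, and a factor $\delta(y-x)$ means that one sets $y=x$ in the test function. Each term is thus a tensor product of distributions, or the image of one under a diagonal embedding. For $n=0$, we get $\wick1=\omega-c_\lambda$.

The following theorem comprises Theorem~2.1 and Lemma~2.1 of \cite{L1}.

\begin{theorem}\label{main}
Let $\lambda\ge0$.

{\rm(i)} There exist a unique probability measure $\mu_\lambda$ on $\D'$ and a unique unitary operator $I_\lambda:\Fext\to L^2(\D';\mu_\lambda)$ such that $I_\lambda\Omega=1$ and $I_\lambda a_\lambda^\sim(\xi)I_\lambda^{-1}$ is the operator of multiplication by $\la\cdot,\xi\ra$ for every $\xi\in\D$. In particular, the operators $a_\lambda(\xi)$ are essentially selfadjoint, and the resolutions of the identity of their closures commute.

{\rm(ii)} For all $\varphi\in\D$,
\begin{equation}\label{fourier}
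\int_{\D'}e^{i\la\omega,\varphi\ra}\mu_\lambda(d\omega)=\exp\la\ell(\varphi)\ra,
\end{equation}
where $\ell(t):=-\log(1-it)$ if $\lambda=2$, and
$$\ell(t):=ic_\lambda t-\frac1{\alpha\beta}\log\bigg(\frac{\alpha e^{-i\beta t}-\beta e^{-i\alpha t}}{\alpha-\beta}\bigg)\qquad\text{if }\lambda\ne2.$$
The logarithms are continuous in $t\in\R$ and vanish at $t=0$. In \eqref{fourier}, they take their principal values if $\lambda=2$, or if $\lambda\ne2$ and
\begin{equation}\label{small}
\bigg\|\frac{\alpha(e^{-i\beta\varphi}-1)-\beta(e^{-i\alpha\varphi}-1)}{\alpha-\beta}\bigg\|_\infty<1.
\end{equation}

{\rm(iii)} For every $f\in\Ffin$,
$$(I_\lambda f)(\omega)=\sum_n\la\wick n,f^{(n)}\ra\qquad\text{for $\mu_\lambda$-a.e.\ }\omega.$$
\end{theorem}

\noindent{\it Proof of Theorem~\ref{main}}. We drop the index $\lambda$. Let $u:\R\to\C$ be the solution of
$$u''=i\lambda u'+u,\qquad u(0)=1,\quad u'(0)=0.$$
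By \eqref{ab}, $u(t)=(\alpha e^{-i\beta t}-\beta e^{-i\alpha t})/(\alpha-\beta)$ if $\lambda\ne2$, and $u(t)=(1-it)e^{it}$ if $\lambda=2$. The derivative of $|u|^2-|u'|^2$ is $2\operatorname{Re}(\bar uu'-\bar u'u-i\lambda|u'|^2)=0$, so $|u|^2=1+|u'|^2$. Hence $u$ has no zeros, and $\ell(t)=ict-\log u(t)$ in both cases. The smooth function $h:=iu'/u$ satisfies
\begin{equation}\label{riccati}
|h|<1,\qquad h'=i(1+\lambda h+h^2),\qquad \ell'=i(c+h),\qquad h(0)=\ell(0)=0.
\end{equation}

For $\varphi,\psi\in\D_\C$ with $\|\varphi\|_\infty<1$, set
$$E(\varphi):=\sum_{n=0}^\infty\frac{\varphi^{\otimes n}}{n!},\qquad E(\varphi;\psi):=\sum_{n=0}^\infty\frac{\psi\hot\varphi^{\otimes n}}{n!}.$$
If $\varphi$ and $\psi$ are supported in $\Lambda$, then by \eqref{bound} the $n$-th terms have norms at most
\begin{equation}\label{terms}
(n+1)^m\|\varphi\|_\infty^n\qquad\text{and}\qquad(n+2)^{m+1}\|\psi\|_\infty\|\varphi\|_\infty^n,
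\end{equation}
respectively. So both series converge absolutely in $\Fext$. For $\xi\in\D$, we have $h(\xi)\in\D_\C$ and $\|h(\xi)\|_\infty<1$, and we define
$$C(\xi):=\exp\la\ell(\xi)\ra,\qquad v(\xi):=C(\xi)\,E(h(\xi)).$$
Note that $v(0)=\Omega$ and $(\Omega,v(\xi))=C(\xi)$. The proof rests on the next lemma.

\begin{lemma}\label{key}
The vectors $v(\eta)$, $\eta\in\D$, are total in $\Fext$. They lie in the domain of every $a^\sim(\xi)$, and, with the derivative taken in the norm of $\Fext$,
\begin{equation}\label{schr}
\frac d{dt}\,v(\eta+t\xi)=i\,a^\sim(\xi)\,v(\eta+t\xi),\qquad \xi,\eta\in\D,\ t\in\R.
\end{equation}
\end{lemma}

\noindent{\it Proof}. Let $\|\varphi\|_\infty<1$. Divide \eqref{power} by $n!$ and sum over $n$. The five series on the right converge by \eqref{terms}. Therefore $E(\varphi)$ lies in the domain of the closure $a^\sim(\xi)$, and
\begin{equation}\label{action}
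a^\sim(\xi)E(\varphi)=E\big(\varphi;\xi(1+\lambda\varphi+\varphi^2)\big)+\la\xi(c+\varphi)\ra E(\varphi).
\end{equation}
Now let $\varphi_t:=h(\eta+t\xi)$. These functions are supported in a fixed compact set, and $t\mapsto\varphi_t$ is continuously differentiable in the supremum norm. On a bounded interval of $t$, we have $\sup_t\|\varphi_t\|_\infty<1$. By \eqref{bound} and \eqref{terms}, the series $E(\varphi_t)$ may be differentiated term by term, and its derivative is $E(\varphi_t;\dot\varphi_t)$. By \eqref{riccati},
$$\dot\varphi_t=i\xi(1+\lambda\varphi_t+\varphi_t^2),\qquad \frac d{dt}\,C(\eta+t\xi)=i\la\xi(c+\varphi_t)\ra\,C(\eta+t\xi).$$
The product rule and \eqref{action} now give \eqref{schr}.

Suppose that $g\ne0$ is orthogonal to all $v(\eta)$, and let $g^{(n)}$ be its first nonzero component. For $\xi\in\D$, we have $h(t\xi)/t\to i\xi$ uniformly as $t\to0$. By \eqref{bound} and \eqref{terms},
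$$0=t^{-n}\big(g,E(h(t\xi))\big)\to\frac{i^n}{n!}\,(g^{(n)},\xi^{\otimes n}).$$
By (C), it follows that $g^{(n)}=0$, a contradiction.\quad$\blacksquare$\medskip

We construct $\mu$ and $I$. Since $a^\sim(\zeta)$ is Hermitian, \eqref{schr} shows that the scalar product $(v(\eta+t\zeta),v(\xi+t\zeta))$ does not depend on $t$. Taking $\zeta=-\eta$ and $t=0,1$, we get
\begin{equation}\label{gram}
(v(\eta),v(\xi))=(\Omega,v(\xi-\eta))=C(\xi-\eta).
\end{equation}
Thus $C$ is positive definite, and $C(0)=1$. As $|\ell'|\le c+1$, the function $C$ is continuous in the norm of $L^1(X;\sigma)$, and hence on $\D$. By (A), it is the Fourier transform of a probability measure $\mu$ on $\D'$, which is \eqref{fourier}.

By \eqref{gram}, the functions $e_\xi:=e^{i\la\cdot,\xi\ra}$ have the same scalar products in $L^2(\D';\mu)$ as the vectors $v(\xi)$ have in $\Fext$. Both families are total, by (B) and Lemma~\ref{key}. Hence there is a unitary operator $I$ with
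\begin{equation}\label{defI}
Iv(\xi)=e_\xi,\qquad\xi\in\D.
\end{equation}
In particular, $I\Omega=1$.

Next, fix $\xi\in\D$. Let $M$ be the selfadjoint operator of multiplication by $\la\cdot,\xi\ra$, and let $B:=Ia^\sim(\xi)I^{-1}$, which is closed and Hermitian. As $t\to0$, the quotient $(e_{\eta+t\xi}-e_\eta)/t$ tends to $iBe_\eta$ in $L^2$ by \eqref{schr}, and to $i\la\cdot,\xi\ra e_\eta$ pointwise. So $\la\cdot,\xi\ra\in L^2$, and $B=M$ on the linear span $\cal E$ of the functions $e_\eta$. If $g\in L^2$ is orthogonal to $(M\pm i){\cal E}$, then the finite measure $\bar g\,(\la\cdot,\xi\ra\pm i)\,d\mu$ has zero Fourier transform, so $g=0$ by (B). Both ranges $(M\pm i){\cal E}$ are therefore dense, which means that $M$ is essentially selfadjoint on $\cal E$. Hence $M\subset B\subset B^*\subset M^*=M$, that is, $B=M$.

For uniqueness, note that we now have $e^{ia^\sim(\xi)}\Omega=I^{-1}e_\xi=v(\xi)$. Any other pair $\mu',I'$ as in (i) therefore satisfies $I'v(\xi)=e_\xi$. Then the Fourier transform of $\mu'$ is $(\Omega,v(\xi))=C(\xi)$, so $\mu'=\mu$ by (B), and $I'=I$ by totality. This proves (i).

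In (ii), only the assertion on the branch remains. For $\lambda=2$ it holds because $\operatorname{Re}(1-it)>0$. For $\lambda\ne2$, condition \eqref{small} says that $|u-1|<1$ on $\varphi(X)$. This set is an interval containing $0$, since $X$ is connected and non-compact. So the continuous logarithm of $u$ is the principal one there.

Finally, let $(Wf)(\omega)$ denote the sum in (iii). For $\xi\in\D$, put $r:=a(\xi)\xi^{\otimes n}-\xi^{\otimes(n+1)}$. By \eqref{power},
$$r=c\la\xi\ra\xi^{\otimes n}+\lambda n\,\xi^2\hot\xi^{\otimes(n-1)}+n\la\xi^2\ra\xi^{\otimes(n-1)}+n(n-1)\,\xi^3\hot\xi^{\otimes(n-2)},$$
which has components of order at most $n$. Evaluating \eqref{rec} at $\xi^{\otimes(n+1)}$ gives the first of the following equalities, and (i) gives the second:
$$W\xi^{\otimes(n+1)}=\la\cdot,\xi\ra\,W\xi^{\otimes n}-Wr,\qquad I\xi^{\otimes(n+1)}=\la\cdot,\xi\ra\,I\xi^{\otimes n}-Ir.$$
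We have $W\Omega=I\Omega$. If $W$ and $I$ agree in orders at most $n$, they therefore agree on all $\xi^{\otimes(n+1)}$. For $f\in\D_\C^{\hot(n+1)}$, choose linear combinations $f_k\to f$ as in (C). Then $Wf_k\to Wf$ pointwise, and $If_k\to If$ in $L^2$ by \eqref{bound}. So $Wf$ is measurable and equals $If$ almost everywhere. By induction, (iii) follows.\quad$\blacksquare$\medskip

Let us identify the noise. The function $\la\cdot,\xi\ra=I_\lambda(\xi+c_\lambda\la\xi\ra\Omega)$ has squared $L^2$-norm $\la\xi^2\ra+c_\lambda^2\la\xi\ra^2$. Hence $\la\cdot,\varphi\ra$ is defined, by continuity, for all real $\varphi\in L^1(X;\sigma)\cap L^2(X;\sigma)$. This includes the indicators $\chi_\Delta$ of relatively compact Borel sets.

\begin{corollary}[cf.\ {\cite[Corollary~2.1]{L1}}]
For disjoint sets $\Delta$, the random variables $\la\cdot,\chi_\Delta\ra$ are independent under $\mu_\lambda$, with characteristic functions $e^{\sigma(\Delta)\ell(t)}$. Here
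$$e^{\ell(t)}=\begin{cases}
(1-it)^{-1},&\lambda=2,\\[1mm]
(1-c_\lambda^2)\big/\big(1-c_\lambda^2e^{it\sqrt{\lambda^2-4}}\big),&\lambda>2,\\[1mm]
\cos\theta\big/\cosh(t\cos\theta-i\theta),&\lambda=2\sin\theta,\ 0\le\theta<\pi/2,
\end{cases}$$
so that their distributions are gamma, Pascal, and Meixner, respectively.
\end{corollary}

\noindent{\it Proof}. Both sides of \eqref{fourier} are continuous on $L^1(X;\sigma)\cap L^2(X;\sigma)$, so we may take $\varphi=\sum_jt_j\chi_{\Delta_j}$. Then $\la\ell(\varphi)\ra=\sum_j\sigma(\Delta_j)\ell(t_j)$. The three formulas follow from $e^{\ell(t)}=e^{ic_\lambda t}/u(t)$, with $\{\alpha,\beta\}=\{-c_\lambda,-1/c_\lambda\}$ for $\lambda>2$, and $\{\alpha,\beta\}=\{-\sin\theta\pm i\cos\theta\}$ for $\lambda<2$.\quad$\blacksquare$

\section{The generating function}\label{sec3}

Formula \eqref{defI}, by which we defined $I_\lambda$, is itself a generating function for the polynomials.

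\begin{proposition}
For every $\xi\in\D$, with convergence in $L^2(\D';\mu_\lambda)$,
$$\sum_{n=0}^\infty\frac1{n!}\,\la\wick n,h(\xi)^{\otimes n}\ra=\exp\big[i\la\omega,\xi\ra-\la\ell(\xi)\ra\big].$$
\end{proposition}

\noindent{\it Proof}. Apply $I_\lambda$ to the series $E(h(\xi))=v(\xi)/C(\xi)$, and use \eqref{defI} and Theorem~\ref{main}(iii).\quad$\blacksquare$

\begin{remark}{\rm By \eqref{riccati}, $h(t)=\Psi^{-1}(it)$ for small $t$, with $\Psi$ as in the Introduction. The proposition is thus an $L^2$ counterpart of \cite[Corollary~3.1]{L1}. The formula there holds pointwise in $\omega$ for small complex test functions, whereas here $\xi$ is real and of arbitrary size.}
\end{remark}

\end{document}
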